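\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\vep}{\varepsilon}
\newcommand{\vo}{v_\circ}
\newcommand{\ul}{{\rm ul}}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\fine}{\hfill$\Box$\par\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{tho}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\title{On the global existence of suitable weak solutions to the
Navier-Stokes Cauchy problem with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We construct a global suitable weak solution
to the three-dimensional Navier-Stokes equations for every uniformly locally
square integrable datum which is periodic in one direction, or axisymmetric, or
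whose local oscillation tends to zero in one direction. Data with critical
(quadratic) growth of the energy are also covered. No smallness and no further
decay are required. The proof rests on Leray's localized energy inequality for
the difference between the solution and a heat flow. We write it with a cut-off
function that depends on the solution, and we show that the existence times
attached to different length scales add up. As a consequence, bounded helical
data and bounded axisymmetric data without swirl generate global smooth
solutions.}

\section{\large Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{NS}
\begin{array}{l}
v_t+v\cdot\nabla v+\nabla\pi_v=\Delta v,\quad\nabla\cdot v=0
\quad\mbox{in }(0,\infty)\times\R^3,\\
v(0,x)=\vo(x),
\end{array}
\end{equation}
for a velocity $v$ and a pressure $\pi_v$, when $\vo$ does not vanish at
infinity. We denote by $(a)_{x,R}$ the mean of $a$ over the ball $B(x,R)$, and
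by $L^q_\ul$ the space of the functions $a$ such that
$\sup_x\|a\|_{L^q(B(x,1))}<\infty$. For $q=2$ this norm is written
$\|a\|_\ul$. Integrals with no domain are extended to $\R^3$.

A field $a$ is invariant under the isometry $x\mapsto Ox+p$ if $a(Ox+p)=Oa(x)$.
Consider the group of isometries generated by
\begin{equation}\label{Z}
Z(x):=(-x_2,x_1,\alpha).
\end{equation}
A field invariant under this group is called {\it axisymmetric} if $\alpha=0$
and {\it helical} if $\alpha\ne0$. An axisymmetric field is {\it without swirl}
if it is orthogonal to $Z$. We set $x':=(x_1,x_2)$.

Since $v\otimes v$ does not decay, the pressure has to be specified. Let
$K_{ij}$ be the distribution $\partial_i\partial_j(4\pi|x|)^{-1}$. Fix a radial
$\chi\in C_0^\infty(B(0,1))$ equal to $1$ near the origin. For $\rho>0$ we put
$K^\rho:=\chi(\cdot/\rho)K$ and $H^\rho:=\nabla(K-K^\rho)$, so that
$|H^\rho(x)|\le c(\rho+|x|)^{-4}$. For a tensor $F\in L^1_\ul$, the gradient
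field
\begin{equation}\label{G}
\G[F]:=\nabla(K^\rho_{ij}*F_{ij})+H^\rho_{ij}*F_{ij}
\end{equation}
is well defined and independent of $\rho$. From now on we omit the indices.

\begin{defi}\label{LES}{\sl A pair $(v,\pi_v)$ is a global local energy
solution to \eqref{NS} if it satisfies the equations in the sense of
distributions, $\pi_v\in L^{3/2}_{loc}([0,\infty)\times\R^3)$, and
\begin{itemize}
\item[i)] $\displaystyle\sup_{t<T}\|v(t)\|_\ul
+\sup_x\|\nabla v\|_{L^2((0,T)\times B(x,1))}<\infty$ for all $T>0$;
\item[ii)] on every ball, $v(t)$ is weakly continuous in $L^2$ and tends
strongly to $\vo$ as $t\to0$;
\item[iii)] for all $t>0$ and all nonnegative
$\varphi\in C_0^\infty(\R\times\R^3)$,
\begin{multline}\label{LEI}
\int|v(t)|^2\varphi(t)\,dx+2\int_0^t\!\!\int|\nabla v|^2\varphi\,dxd\tau
\le\int|v(0)|^2\varphi(0)\,dx\\
+\int_0^t\!\!\int\big[|v|^2(\varphi_\tau+\Delta\varphi)
+(|v|^2v+2\pi_vv)\cdot\nabla\varphi\big]dxd\tau;
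\end{multline}
\item[iv)] $\nabla\pi_v=\G[v\otimes v]$.
\end{itemize}}\end{defi}

By iii), these solutions are suitable in the sense of Caffarelli, Kohn and
Nirenberg \cite{CKN}. Condition iv) is the usual local pressure expansion,
written for the gradient. It excludes flows driven from infinity, such as
$v=a(t)$, $\pi_v=-a'(t)\cdot x$. The notion goes back to Lemari\'e-Rieusset
\cite{LR}, who proved existence on a short time interval for every solenoidal
$\vo\in L^2_\ul$. Whether such a datum always has a global solution is a well
known open question, even if $\vo$ is bounded and smooth. Up to minor
differences in the definition, the following is known.

\begin{tho}\label{OLD}{\sl A solenoidal $\vo\in L^2_\ul$ has a global local
energy solution in each of the following cases:
\begin{align}
&\lim_{|x|\to\infty}\int_{B(x,1)}|\vo|^2dy=0;\label{cLR}\\
&\lim_{|x|\to\infty}\int_{B(x,1)}|\vo-(\vo)_{x,1}|^2dy=0,\label{cKT}
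\end{align}
provided that $\vo$ is the sum of two solenoidal fields, one satisfying
\eqref{cLR} and one in $L^3_\ul$;
\begin{equation}\label{cBT}
\lim_{R\to\infty}\ \sup_x\frac1{R^2}\int_{B(x,R)}|\vo|^2dy=0.
\end{equation}}\end{tho}

The first case is in \cite{LR} (see also \cite{KS}). The second is due to Kwon
and Tsai \cite{KT}, after a result of Maremonti and Shimizu \cite{MS} for
bounded data with $\nabla\vo\in L^p$. The third is due to Bradshaw and Tsai
\cite{BT}. The weighted theories of \cite{BCT,BKT,FL} allow data outside
$L^2_\ul$, but for global existence they require the energy in $B(0,R)$ to be
$o(R^2)$. For a different approach to data with infinite energy, see the recent
preprint \cite{CH}.

None of these conditions admits a general flow whose eddies fill the space, or
even a slab. For flows of this kind, global existence is known in the plane,
where the vorticity obeys a maximum principle \cite{GMS,Ga}, in a cylinder,
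where the energy grows linearly \cite{Ze}, and almost surely for homogeneous
random data \cite{Ba}.

Our main result says that one period, or one rotational symmetry, or some decay
in one direction, is enough.

\begin{tho}\label{MT}{\sl Let $\vo\in L^2_\ul$ be solenoidal, and assume one of
the following:
\begin{itemize}
\item[\rm(a)] $\vo(x+p)=\vo(x)$ for one vector $p\ne0$;
\item[\rm(b)] $\vo$ is axisymmetric, with or without swirl;
\item[\rm(c)] $\displaystyle S:=\sup_{R\ge1}\ \limsup_{|x_1|\to\infty}
\frac1{R^2}\int_{B(x,R)}|\vo-(\vo)_{x,R}|^2dy<\infty$.
\end{itemize}
Then problem \eqref{NS} has a global local energy solution. This solution is
invariant under every isometry that leaves $\vo$ invariant.}\end{tho}

Here and below, $\limsup_{|x_1|\to\infty}$ stands for
$\lim_{r\to\infty}\sup_{\{x\in\R^3:\,|x_1|>r\}}$. A helical field satisfies
(a).

\begin{coro}\label{MC}{\sl Let $0<\delta<T<\infty$. The solution of
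Theorem\,\ref{MT} is bounded in $(\delta,T)\times\R^3$ if $\vo$ is helical, and
in $(\delta,T)\times\{|x'|>\delta\}$ if $\vo$ is axisymmetric. If $\vo$ is
bounded, and it is either helical or axisymmetric without swirl, then the
unique bounded mild solution to \eqref{NS} exists for all $t>0$.}\end{coro}

The last statement extends to bounded data the global regularity theorems of
\cite{La,UY} and \cite{MTL}. In cases (a) and (b) nothing is assumed at
infinity. For instance, (a) covers
$$\vo=(\sin x_2+\sin\sqrt2x_2,\ \sin x_3,\ \sin x_1+\sin\sqrt2x_1),$$
and, by reflection, all uniformly locally square integrable data in an infinite
layer with stress-free walls.

Case (c) contains the whole of Theorem\,\ref{OLD}. It replaces the zero limit
in \eqref{cBT} by an arbitrary bound. Moreover, as a chain of unit balls shows,
it holds with $S=0$ as soon as the limit in \eqref{cLR} or in \eqref{cKT} is
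zero for $|x_1|\to\infty$ only. An example is a mixing layer, that is, any
bounded solenoidal field which is constant in each of the half-spaces $x_1>1$
and $x_1<-1$.

One ingredient is an idea used by Crispo and Maremonti \cite{CM}. They subtract
from a suitable weak solution $v$ the heat flow $w$ of the datum, and they
write Leray's localized energy inequality \cite{L} for $u=v-w$. With a sequence
of cut-off functions at distance $R$, and a splitting of the pressure into a
near and a far part, they gain a factor $R^{-1}$ in the energy flux. In this
way the possibly turbulent region is decoupled from the far field. We use a similar
subtraction, for existence rather than for decay, in the classical local energy
estimate, to which we make two additions.

The first addition concerns the length scales. The classical estimate controls
the energy $\mathscr E$ of the balls of radius $R$ for a time of order
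$\min\{R^2,R^4\mathscr E^{-2}\}$. If $\mathscr E\sim R^2$, this time does not
grow with $R$, and each restart multiplies $\mathscr E$ by a constant. However,
during the time allowed by the scale $2^j$, the bound for the energy at a
larger scale $2^k$ grows only by a factor $1+O(2^{j-k})$. Hence one can restart
at the next scale with no cumulative loss, and the times add up. Under a
symmetry, a unit ball holds only a fraction $R^{-1}$ of the energy of a ball of
radius $R$, so that $\mathscr E\sim R^3$ acts as $\mathscr E\sim R^2$.

This argument fails near the axis in case (b), and inside a slab in case (c).
The energy coming from there may concentrate and travel very fast. The second
addition is therefore a cut-off function built from the solution, which follows
the regions of high energy density and is almost constant on them.

The summation of times over dyadic radii is reminiscent of the uniqueness
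proofs of T\"acklind type for the heat equation (see \cite{Gr}). The convex
truncation behind our cut-off is in the spirit of Stampacchia \cite{St}. The
subtraction of a non-decaying caloric field also appears in \cite{KT,MS}.

We do not settle the case of a general $\vo\in L^2_\ul$. For such a datum the
time allowed by the scale $2^j$ is of order $4^{-j}$, and the sum of these
times is finite.

The paper is organized as follows. In sec.\,2 we introduce the regularized
problem and recall two results on partial regularity. Sec.\,3 reduces (a), (b)
and (c) to a common property. In sec.\,4 we prove the energy inequality, and in
sec.\,5 we deduce the a priori bound. Theorem\,\ref{MT} and
Corollary\,\ref{MC} are proved in sec.\,6 and sec.\,7.

\section{\large Preliminary results on regularized and suitable weak solutions}
The letter $c$ denotes absolute constants. We write $C_b^m$ for the space of
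functions with bounded continuous derivatives up to the order $m\le\infty$. By
the Calder\'on-Zygmund theorem and scaling, the convolution with $K^\rho$ is
bounded in $L^{3/2}$ and in $L^2$, uniformly in $\rho$.

For $\vep\in(0,1]$, let $J=J_\vep$ be the convolution with a nonnegative radial
mollifier supported in $B(0,\vep)$. We also allow $\vep=0$. In that case $J$ is
the identity, and we assume $\vo\in C_b^\infty$. Thus $J\vo\in C_b^\infty$ in
all cases. Following Leray, we consider
\begin{equation}\label{RNS}
v_t+Jv\cdot\nabla v+\G[F]=\Delta v,\quad\nabla\cdot v=0,\quad
v(0)=J\vo,\qquad F:=Jv\otimes v.
\end{equation}
A mild solution is a solution of
\begin{equation}\label{MILD}
v(t)=e^{t\Delta}J\vo-\int_0^te^{(t-\tau)\Delta}
\big(\nabla\cdot F+\G[F]\big)(\tau)\,d\tau.
\end{equation}

\begin{lemma}\label{LOC}{\sl There exist a maximal $T_\vep\in(0,\infty]$ and a
unique mild solution $v$ bounded in $[0,T]\times\R^3$ for all $T<T_\vep$. It
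belongs to $C^1([0,T_\vep);C_b^m)$ for all $m$, solves \eqref{RNS}, and has all
the invariances of $\vo$. If $T_\vep<\infty$, then $\|v(t)\|_\infty$ is
unbounded on $[0,T_\vep)$. If moreover $\vep>0$, so is $\|v(t)\|_\ul$.}
\end{lemma}
\Pf The operator acting on $F$ in \eqref{MILD} is the convolution with the
gradient of the Oseen tensor, whose $L^1$-norm is $c(t-\tau)^{-1/2}$.
Existence, uniqueness, regularity and the first blow-up criterion follow by the
usual contraction argument. See \cite[sec.\,4]{KNSS} for $\vep=0$; nothing
changes for $\vep>0$, since $J$ commutes with derivatives and has norm one in
$L^\infty$. The invariances follow from uniqueness. Finally, for $\vep>0$,
$$\|v(t)\|_\infty\le\|J\vo\|_\infty
+C(\vep)\int_0^t(t-\tau)^{-\frac12}\|v\|_\ul\|v\|_\infty\,d\tau,$$
and Gronwall's lemma gives the last claim.\fine

We write $\G[F]=\nabla\pi_v$, with
\begin{equation}\label{PI}
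\pi_v=\pi^1+\pi^2,\qquad\pi^1:=K^1*F,\qquad\nabla\pi^2=H^1*F,\quad\pi^2(t,0)=0.
\end{equation}
Then \eqref{LEI} holds as an equality, with $|v|^2Jv$ in place of $|v|^2v$.

\begin{lemma}\label{DISS}{\sl Let $T\le T_\vep$ be finite, and let
$\|v(t)\|_\ul\le M$ for $t<T$. Then
\begin{equation}\label{DISSI}
\|\nabla\pi^2(t)\|_\infty\le cM^2,\quad
\sup_x\int_0^T\!\!\!\int_{B(x,1)}\!\big(|\nabla v|^2+|v|^{\frac{10}3}
+|\pi^1|^{\frac32}\big)dyd\tau\le C(M,T).
\end{equation}}\end{lemma}
\Pf The first estimate follows from the decay of $H^1$. For $T'<T$, the number
$D:=\sup_x\int_0^{T'}\int_{B(x,1)}|\nabla v|^2$ is finite. The
Calder\'on-Zygmund and Gagliardo-Nirenberg inequalities give
$$\sup_x\int_0^{T'}\!\!\!\int_{B(x,1)}\big(|v|^3+|Jv|^3+|\pi^1|^{\frac32}\big)
dyd\tau\le cM^{\frac32}T^{\frac14}D^{\frac34}+cM^3T.$$
We use the local energy equality with the translates of a fixed cut-off
function $\varphi(x)$, and we write
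$\int\pi^2v\cdot\nabla\varphi=-\int\varphi\,v\cdot\nabla\pi^2$. This gives
$D\le C(M,T)(1+D^{3/4})$, hence a bound for $D$ independent of $T'$. The
$L^{10/3}$-estimate follows by interpolation.\fine

Let $Q_s:=(-s^2,0)\times B(0,s)$. A suitable weak solution in $Q_s$ is a
distributional solution with $v\in L^\infty_tL^2_x$, $\nabla v\in L^2$ and
$\pi_v\in L^{3/2}$, which satisfies the local energy inequality. The origin is
regular if $v\in L^\infty(Q_{s'})$ for some $s'>0$. The next lemma is needed
only for Corollary\,\ref{MC}.

\begin{lemma}\label{PR}{\sl {\rm1)} If $v$ is suitable in $Q_{s_0}$ and
$s^{-1}\int_{Q_s}|\nabla v|^2\to0$ as $s\to0$, then the origin is regular.

{\rm2)} Let $(v^k,\pi^k)$ be suitable in $Q_{s_0}$ and bounded in
$L^3\times L^{3/2}$. Then a subsequence of $v^k$ converges in $L^3(Q_s)$, for
all $s<s_0$, to a suitable weak solution $\bar v$. If
$\|v^k\|_{L^\infty(Q_s)}\to\infty$ for all $s<s_0$, then the origin is not
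regular for $\bar v$.}\end{lemma}
\Pf Item 1) is the criterion of \cite{CKN}, in the form given in \cite{LS}. For
item 2), see \cite{RS} and \cite[sec.\,2]{AB}.\fine

\section{\large Some lemmas on the heat flow and on the averages of the energy}
In sections 3--5, $v$ is the solution of Lemma\,\ref{LOC} and
$b:=1+\|\vo\|_\ul$. Given an integer $n\ge0$, to be chosen in sec.\,5, we set
$$\Lambda:=4^n,\qquad w(t):=e^{(\Lambda^2+t)\Delta}J\vo,\qquad u:=v-w.$$
The field $u$ is solenoidal, has the invariances of $\vo$, and satisfies
\begin{equation}\label{EQU}
u_t-\Delta u+Jv\cdot\nabla u+Ju\cdot\nabla w+\G[F^1]+\G[F^2]+f=0,
\end{equation}
where
$$F^1:=Ju\otimes u,\quad F^2:=Jw\otimes u+Ju\otimes w,\quad
f:=Jw\cdot\nabla w+\G[Jw\otimes w].$$

\begin{lemma}\label{HEAT}{\sl For $t\ge0$ and $l=0,1,2$, we have
$\|\nabla^lw(t)\|_\infty\le cb\Lambda^{-l}$ and
$\|f(t)\|_\infty\le cb^2\Lambda^{-1}$.}\end{lemma}
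\Pf The mean of $|J\vo|$ over any ball of radius at least $1$ is bounded by
$cb$. The Gaussian bounds then give the first estimate. For the second we use
\eqref{G} with $\rho=\Lambda$. We have $\|H^\Lambda\|_1\le c\Lambda^{-1}$.
Since $K$ has zero mean on spheres, we also have
$\|K^\Lambda*a\|_\infty\le c\|a\|_\infty+c\Lambda\|\nabla a\|_\infty$, which we
apply to $a=\nabla(Jw\otimes w)$.\fine

For $\rho\ge1$ we introduce the kernels
$$\eta_\rho(x):=(8\pi\rho^3)^{-1}e^{-|x|/\rho},\qquad
h_\rho(x):=\rho\,(\rho+|x|)^{-4}.$$
They satisfy $\int\eta_\rho=1$, $\int h_\rho=c$ and
$\eta_\rho(x)e^{|x|/(2\rho)}\le ch_\rho(x)$. For $0\le a\in L^1_\ul$,
\begin{equation}\label{SLOW}
|\nabla(\eta_\rho*a)|\le\rho^{-1}\eta_\rho*a,\qquad
(\eta_\rho*a)(x)\le e^{|x-y|/\rho}(\eta_\rho*a)(y).
\end{equation}
We say that a nonnegative function {\it varies slowly at scale} $\rho$ if its
values at points at distance at most $\rho$ are comparable, with an absolute
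constant. By \eqref{SLOW}, this is the case for the energy density
$$E_\rho(t,\cdot):=\eta_\rho*|u(t)|^2.$$
From the definition we also get
\begin{equation}\label{EE}
E_1\le\rho^3E_\rho,\qquad E_\rho\le c\|u\|_\ul^2,\qquad
\int_{B(x,10\rho)}|u|^2dy\le c\rho^3E_\rho(x).
\end{equation}

\begin{lemma}\label{WEI}{\sl Let $1\le\rho\le L$, $x_0\in\R^3$ and
$\omega(x):=(1+|x-x_0|/L)^{-4}$. Then
$$|\nabla\omega|\le4L^{-1}\omega,\qquad h_\rho*\omega\le c\,\omega,\qquad
\int_{|x_1|\le r}\omega\,dx\le crL^2.$$}\end{lemma}
\Pf The first and the last estimates are direct computations. For the second,
let $x_0=0$ and consider $\int h_\rho(y-x)\omega(x)dx$. If $|y|\le L$, we use
$\omega(x)\le16\,\omega(y)$. If $|y|>L$, the same inequality holds for
$|x|\ge|y|/2$. The region $|x|<|y|/2$ contributes at most
$c\rho|y|^{-4}\int\omega\le cL^4|y|^{-4}\le c\,\omega(y)$.\fine

Hypotheses (a), (b) and (c) enter the proof only through the next lemma.

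\begin{lemma}\label{STR}{\sl In the hypotheses of Theorem\,\ref{MT}, there
exist $A\ge1$ and numbers $N_j\in[2^{-j},A]$, $j\ge0$, depending only on $\vo$,
with the following property. For every $n$ there exists $r>0$, independent of
$\vep$, such that, for $0\le j\le n$, $|x_1|>r$ and $t<T_\vep$,
\begin{equation}\label{STRI}
E_{2^j}(0,x)\le N_j,\qquad N_jE_1(t,x)\le A\,4^jE_{2^j}(t,x).
\end{equation}
Moreover, $E_{2^j}(0,x)\le A$ for all $x\in\R^3$.}\end{lemma}
\Pf Put $R:=2^j$ and $a:=\vo-e^{\Lambda^2\Delta}\vo$. Then $u(0)=Ja$ and
$\|a\|_\ul\le2b$. By Jensen's inequality and \eqref{SLOW},
\begin{equation}\label{INIT}
E_R(0,\cdot)\le J(\eta_R*|a|^2)\le3\,\eta_R*|a|^2\le c_0b^2,
\end{equation}
with an absolute $c_0\ge1$. This gives the last claim.

{\it Cases} (a) {\it and} (b). We take $N_j:=c_0b^2$ and $r:=2^n$. It is enough
to show that $E_1\le CR^2E_R$ for $|x_1|>r$ and $R\ge2$, with $C$ depending at
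most on $p$. There are points $y_1,\dots,y_R$ such that
$$E_1(t,y_i)=E_1(t,x),\qquad|y_i-x|\le\kappa R,\qquad
|y_i-y_l|\ge\kappa^{-1}\quad(i\ne l).$$
In case (a) we take $y_i=x+ip$ and $\kappa=\max\{|p|,|p|^{-1}\}$. In case (b)
we rotate $x$ about the axis by the angle $i/|x'|\le1$, and $\kappa=2$. Since
$R\ge2$,
$$\sum_{i=1}^Re^{-|y_i-y|}\le e^{\kappa-|x-y|/R}\sum_{i=1}^Re^{-|y_i-y|/2}
\le C(\kappa)e^{-|x-y|/R}.$$
Multiplying by $|u(t,y)|^2$ and integrating, we get
$RE_1(t,x)\le C(\kappa)R^3E_R(t,x)$.

{\it Case} (c). All upper limits are taken for $|x_1|\to\infty$. By hypothesis,
$$\limsup|(\vo)_{x,\rho}-(\vo)_{x,2\rho}|\le c(S/\rho)^{\frac12},
\qquad\rho\ge1.$$
For $i\ge j$, let $m_i(x)$ be the mean of $|\vo-(\vo)_{x,R}|^2$ over
$B(x,2^i)$. Summing over dyadic $\rho$, we get $\limsup m_i\le cS/R$. Also,
$m_i\le cb^2$. For $y\in B(x,R)$, Jensen's inequality and the Gaussian decay
give
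$$|e^{\Lambda^2\Delta}\vo(y)-(\vo)_{x,R}|^2\le c\sum_{i\ge2n}2^{2n-i}m_i(x).$$
By dominated convergence, $\limsup(|a|^2)_{x,R}\le cS/R$. Since
$$(\eta_R*|a|^2)(x)\le c\sum_{z\in\mathbb Z^3}e^{-|z|}(|a|^2)_{x+Rz,R},$$
in the same way we obtain $\limsup\eta_R*|a|^2\le cS/R$. By \eqref{INIT}, the
first estimate in \eqref{STRI} holds with $N_j:=c(1+S)2^{-j}$, provided that
$r$ is large. The second then follows from $E_1\le8^jE_{2^j}$.\fine

\section{\large Leray's energy inequality with a cut-off depending on the
solution}
Let $\Phi$ be the convex $C^1$-function given by
$$\Phi(s):=0\ \mbox{ on }[0,1],\quad\Phi(s):=\tfrac12(s-1)^2\ \mbox{ on }[1,2],
\quad\Phi(s):=s-\tfrac32\ \mbox{ on }[2,\infty).$$
It satisfies
\begin{equation}\label{PHI}
s\le4\Phi(s)\ \mbox{ for }s\ge2,\qquad
\Phi(s)\le s\le2+4\Phi(s)\ \mbox{ for }s\ge0.
\end{equation}
In this section we fix $t<T_\vep$, a level $N>0$, a point $x_0$, and lengths
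$\rho$ and $L$ with $1\le\rho\le\min\{L,\Lambda\}$. With $\omega$ as in
Lemma\,\ref{WEI}, we set
\begin{equation}\label{CUT}
E:=E_\rho(t,\cdot),\quad g:=\omega\,\Phi'(E/N),\quad\phi:=\eta_\rho*g,\quad
\sigma:=\min\{1,(N/E)^{\frac12}\}.
\end{equation}
We may assume $u(t)\not\equiv0$, since otherwise $\phi=0$. Then $E>0$. The
functions $E$, $\phi$, $\sigma$ and $\omega$ vary slowly at scale $\rho$, and
$\phi\le c\,\omega$. Since $g=0$ where $E\le N$, and $g=\omega$ where $E\ge2N$,
we have
\begin{equation}\label{II}
\mathscr I:=\int\phi|u|^2dx=\int gE\,dx\ge
\max\Big\{N\int\phi\,dx,\ \int_{E>2N}\omega E\,dx\Big\}.
\end{equation}

The next lemma says that $\phi$ is almost constant where the energy density is
large.

\begin{lemma}\label{CL}{\sl For all $x,y\in\R^3$,
\begin{align}
|\nabla\phi|&\le\rho^{-1}\phi,\qquad
|\nabla\phi|\le c(\rho^{-1}\sigma+L^{-1})\phi,\label{CLI}\\
|\phi(x)-\phi(y)|&\le c\big(\omega(x)+\omega(y)\big)
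\Big[\min\Big\{1,\frac{|x-y|}L\Big\}+\max\{\sigma(x),\sigma(y)\}\Big].
\label{CLII}
\end{align}}\end{lemma}
\Pf The first estimate is \eqref{SLOW}. We write $\phi=\bar\omega-\psi$, with
$\bar\omega:=\eta_\rho*\omega$ and $\psi:=\eta_\rho*(\omega-g)$. By
Lemma\,\ref{WEI}, $0\le\psi\le\bar\omega\le c\,\omega$ and
$|\nabla\log\bar\omega|\le4/L$. Since $1-\Phi'(s)\le(2/s)^{1/2}$, estimate
\eqref{SLOW} gives
$$\psi(y)\le\Big(\frac{2N}{E(y)}\Big)^{\frac12}
\int\eta_\rho(y-x)e^{\frac{|x-y|}{2\rho}}\omega(x)\,dx
\le c\Big(\frac N{E(y)}\Big)^{\frac12}\omega(y).$$
Hence $\psi\le c\sigma\omega$. Together with the bounds for $\bar\omega$, this
proves \eqref{CLII}. As $|\nabla\psi|\le\rho^{-1}\psi$, it also proves
$|\nabla\phi|\le c(\rho^{-1}\sigma+L^{-1})\omega$.

If $E(y)\ge6N$, then $E\ge2N$ and $g=\omega$ on $B(y,\rho)$. Thus
$\omega(y)\le c\phi(y)$, and \eqref{CLI} holds at $y$. If $E(y)<6N$, then
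$\sigma(y)\ge1/3$, and the second estimate in \eqref{CLI} follows from the
first.\fine

We measure the concentration of the energy at scales up to $L$ by the
continuous function
\begin{equation}\label{MU}
\mu_L(t):=\frac1L\sup\Big\{\frac1s\|u(t)\|_{L^2(B(y,s))}:\ y\in\R^3,\
1\le s\le L\Big\}.
\end{equation}

\begin{lemma}\label{KEY}{\sl There exists an absolute constant $c_1$ such that
\begin{equation}\label{KEYI}
\int\phi\,\partial_t|u|^2dx\le c_1\int(\gamma+\beta+\beta^4)\phi|u|^2dx
+c_1\mu_L\int_{E>2N}\omega E\,dx,
\end{equation}
where
$$\beta(x):=\Big(\frac{\sigma(x)}\rho+\frac1L\Big)E_1(t,x)^{\frac12},\qquad
\gamma:=\frac{b+N^{\frac12}}\rho+\frac{b^2}{\Lambda N^{\frac12}}.$$}
\end{lemma}
\Pf We multiply \eqref{EQU} by $2\phi u$, use \eqref{G} with the present
$\rho$, and integrate by parts. This is allowed because
$\phi\in W^{1,1}(\R^3)$ and the other factors are in $C_b^1$. We get
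$$\int\phi\,\partial_t|u|^2dx+2\int\phi|\nabla u|^2dx=\sum_{i=1}^6I_i,$$
with
\begin{align*}
I_1&:=-2\int(\nabla\phi\cdot\nabla u)\cdot u\,dx,\qquad
I_2:=\int\big[|u|^2Ju+2(K^\rho*F^1)u\big]\cdot\nabla\phi\,dx,\\
I_3&:=\int\big[|u|^2Jw+2(K^\rho*F^2)u\big]\cdot\nabla\phi\,dx
-2\int\phi\,(Ju\cdot\nabla w)\cdot u\,dx,\\
I_4&:=-2\int\phi\,u\cdot f\,dx,\qquad
I_5:=-2\int\phi\,u\cdot(H^\rho*F^2)\,dx,\\
I_6&:=-2\int\phi\,u\cdot(H^\rho*F^1)\,dx.
\end{align*}
We divide $\R^3$ into cubes $P$ of side $\rho$, and we denote by $P^*$ the
concentric cube of side $5\rho$. On $P$, the functions $Ju$, $K^\rho*F^1$ and
$K^\rho*F^2$ depend only on the values of $u$ in $P^*$.

\smallskip
i) By \eqref{CLI}, $I_1\le\int\phi|\nabla u|^2dx+\rho^{-2}\mathscr I$.

\smallskip
ii) The H\"older and Calder\'on-Zygmund inequalities give
$$\int_P\big(|u|^2|Ju|+|K^\rho*F^1||u|\big)dx\le c\int_{P^*}|u|^3dx.$$
By \eqref{CLI} and slow variation,
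$I_2\le c\int(\rho^{-1}\sigma+L^{-1})\phi|u|^3dx$. We now divide $\R^3$ into
unit cubes $q$. For $x\in q$, the Gagliardo-Nirenberg inequality and \eqref{EE}
yield
$$\int_q|u|^3dy\le cE_1(t,x)^{\frac12}
\Big(\|u\|_{L^2(q)}^{\frac12}\|\nabla u\|_{L^2(q)}^{\frac32}
+\|u\|_{L^2(q)}^2\Big).$$
Since $\beta$ and $\phi$ vary slowly at scale $1$, Young's inequality on each
$q$ gives
$$I_2\le\int\phi|\nabla u|^2dx+c\int(\beta+\beta^4)\phi|u|^2dx.$$

iii) We argue on the cubes $P$ as above, now in $L^2$. By Lemma\,\ref{HEAT},
\eqref{CLI} and $\Lambda\ge\rho$, we get $I_3\le cb\rho^{-1}\mathscr I$.

\smallskip
iv) By Lemma\,\ref{HEAT} and \eqref{II},
$$I_4\le2\|f\|_\infty\Big(\mathscr I\int\phi\,dx\Big)^{\frac12}
\le cb^2\Lambda^{-1}N^{-\frac12}\mathscr I.$$

v) By \eqref{EE}, for every $x\in P$,
\begin{equation}\label{AVE}
\int_P\big(|u|+b^{-1}|F^2|\big)dy\le c\rho^3E(x)^{\frac12},\qquad
\int_P|F^1|\,dy\le c\rho^3E(x).
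\end{equation}
Since $|H^\rho|\le c\rho^{-1}h_\rho$, and $h_\rho$ varies slowly at scale
$\rho$, we obtain
$$I_5\le\frac{cb}\rho\iint\phi(x)E(x)^{\frac12}E(y)^{\frac12}h_\rho(x-y)\,dxdy
\le\frac{cb}\rho\int(\phi+h_\rho*\phi)E\,dx.$$
The function $\phi+h_\rho*\phi$ is bounded by $c\,\omega$, and its integral is
$c\int\phi$. Separating $\{E\le2N\}$ from $\{E>2N\}$ and using \eqref{II}, we
get $I_5\le cb\rho^{-1}\mathscr I$.

\smallskip
vi) The kernel $H^\rho$ is the gradient of a smooth function of order
$|x|^{-3}$, and $u$ is bounded and solenoidal. Hence
$\int u(x)\cdot H^\rho(x-y)\,dx=0$ for every $y$. Therefore
$$I_6=-2\iint\big(\phi(x)-\phi(y)\big)u(x)\cdot H^\rho(x-y)F^1(y)\,dxdy,$$
and the integral converges absolutely. Put $d:=\rho+|x-y|$, and let $D(x,y)$ be
the minimum of
\begin{align*}
D_1&:=\phi(x)+\phi(y),\\
D_2&:=\big(\omega(x)+\omega(y)\big)
\big[\min\{1,d/L\}+\max\{\sigma(x),\sigma(y)\}\big].
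\end{align*}
By \eqref{CLII}, $|\phi(x)-\phi(y)|\le cD$. The function $Dd^{-4}$ is
symmetric, and it varies slowly at scale $\rho$ in each variable. Thus
\eqref{AVE} gives
$$I_6\le c\iint\frac D{d^4}E(x)^{\frac12}E(y)\,dxdy
\le2c\iint_{E(x)\le E(y)}\frac D{d^4}E(x)^{\frac12}E(y)\,dxdy.$$
Where $E(y)\le2N$, we use $D_1$. By \eqref{II}, the contribution is at most
$$c\rho^{-1}N^{\frac32}\int\phi\,dx\le c\rho^{-1}N^{\frac12}\mathscr I.$$
Where $E(y)>2N$, we use $D_2$. On the domain of integration we have
$$\max\{\sigma(x),\sigma(y)\}E(x)^{\frac12}=\sigma(x)E(x)^{\frac12}
\le N^{\frac12}.$$
By Lemma\,\ref{WEI} and \eqref{II}, the part of $D_2$ containing $\sigma$
contributes at most
$$c\rho^{-1}N^{\frac12}\int_{E>2N}\omega E\,dy
\le c\rho^{-1}N^{\frac12}\mathscr I.$$
The other part gives the last term of \eqref{KEYI}, once we show that
\begin{equation}\label{TH}
\int\big(\omega(x)+\omega(y)\big)\min\{1,d/L\}\,d^{-4}E(x)^{\frac12}dx
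\le c\mu_L\,\omega(y).
\end{equation}
Now, $E$ is an average of translates of $|u|^2$. Hence the mean of $E^{1/2}$
over a ball of radius $s\in[1,L]$ is at most $c\mu_LLs^{-1/2}$. For
$|x-y|\le L$ we have $\omega(x)\le c\,\omega(y)$. A dyadic decomposition bounds
this part of the integral by
$$c\,\omega(y)L^{-1}\sum_{s=2^{-i}L\ge1}\mu_LLs^{-\frac12}
\le c\mu_L\,\omega(y).$$
For $|x-y|>L$ we have $d^{-4}\le cL^{-1}h_L(x-y)$. Both $\omega$ and $h_L$ vary
slowly at scale $L$, so we may replace $E^{1/2}$ by $c\mu_LL^{1/2}$. By
Lemma\,\ref{WEI}, this part is at most $c\mu_LL^{-1/2}\omega(y)$. This proves
\eqref{TH}.

\smallskip
Adding i)--vi), the terms with $\nabla u$ cancel and we obtain
\eqref{KEYI}.\fine

\section{\large A uniformly local bound for the energy}
We add up existence times twice. The first summation controls the energy in
excess of a fixed density.

\begin{lemma}\label{INN}{\sl In the hypotheses of Theorem\,\ref{MT}, for every
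$T>0$ there exist $n$ and $C$, depending only on $\vo$ and $T$, such that
\begin{equation}\label{INNI}
\int_{B(x_0,s)}|u(t)|^2dx\le Cs^3+CL^2\exp\Big(C\int_0^t\mu_L^4\,d\tau\Big)
\end{equation}
for all $L\ge2^n$, $s\in[1,L]$, $x_0\in\R^3$ and $t<\min\{T,T_\vep\}$.}
\end{lemma}
\Pf With $A$ and $N_j$ given by Lemma\,\ref{STR}, we set
$$\lambda:=c_1\big(b+b^2+(2A)^{\frac12}+7A^{\frac12}+7^4A^2\big),\qquad
t_j:=\frac j{4\lambda}.$$
These numbers do not depend on $n$. We fix $n$ such that $t_{n+1}\ge T$, and we
take the corresponding $r$. In the rest of the proof, $C$ is independent of
$\vep$, $L$ and $x_0$, and $t<\min\{T,T_\vep\}$.

For $0\le k\le n$ and $t<t_{k+1}$ we define
$$\lambda_k(t):=\lambda\,2^{j-k}\ \mbox{ if }t\in[t_j,t_{j+1}),\qquad
\ell_k(t):=N_k\exp\int_0^t\lambda_k\,d\tau.$$
Since $\int_0^{t_{k+1}}\lambda_k\,d\tau\le\frac12$, we have
$N_k\le\ell_k\le2N_k$. The excess of energy at scale $2^k$ is
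$$X_k(t):=\int\omega(x)\,\Phi\Big(\frac{E_{2^k}(t,x)}{\ell_k(t)}\Big)dx,
\qquad t<t_{k+1}.$$
For $t=0$, by Lemma\,\ref{STR}, the integrand vanishes for $|x_1|>r$ and is at
most $C\omega$ elsewhere. Hence Lemma\,\ref{WEI} gives
\begin{equation}\label{X0}
X_k(0)\le CL^2.
\end{equation}

Let $j\le k\le n$ and $t\in(t_j,t_{j+1})$. We define $\phi$ by \eqref{CUT},
with $\rho=2^k$ and $N=\ell_k(t)$. Since $\eta_\rho$ is even,
$$X_k'=\frac1{\ell_k}\int g\,(\partial_tE_{2^k}-\lambda_kE_{2^k})\,dx
=\frac1{\ell_k}\int\phi\,(\partial_t|u|^2-\lambda_k|u|^2)\,dx.$$
By Lemma\,\ref{KEY} and \eqref{PHI},
\begin{equation}\label{XP}
X_k'\le\frac1{\ell_k}\int\big[c_1(\gamma+\beta+\beta^4)-\lambda_k\big]
\phi|u|^2dx+4c_1\mu_LX_k.
\end{equation}
As $2^{-k}\le N\le2A$ and $\Lambda=4^n$, we have
$\gamma\le(b+b^2+(2A)^{1/2})2^{-k}$. To estimate $\beta$, we use the smaller
scale $2^j$. We put
$$\mathscr B:=\{|x_1|\le r\}\cup\{E_{2^j}(t,x)>12N_j\}.$$

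Outside $\mathscr B$, estimate \eqref{STRI} gives $E_1\le12A\,4^j$. Therefore
$$\beta\le2\rho^{-1}E_1^{\frac12}\le7A^{\frac12}2^{j-k}.$$
By the choice of $\lambda$, the square bracket in \eqref{XP} is nonpositive
outside $\mathscr B$.

At every point, \eqref{EE} gives $\rho^{-1}\sigma E_1^{1/2}\le(\rho N)^{1/2}$
and $L^{-1}E_1^{1/2}\le c\mu_L$. Thus the bracket never exceeds
$C(1+\mu_L^4)$.

It remains to estimate the energy in $\mathscr B$. Let $\mathscr B'$ be the
$2^j$-neighborhood of $\mathscr B$. On $\mathscr B$ we have
$\phi\le c\,\omega\le c\,\eta_{2^j}*(\omega1_{\mathscr B'})$. By \eqref{SLOW},
at each point of $\mathscr B'$ either $|x_1|\le r+2^n$ or
$E_{2^j}>4N_j\ge2\ell_j$. Hence \eqref{PHI} and Lemma\,\ref{WEI} yield
$$\int_{\mathscr B}\phi|u|^2dx\le c\int_{\mathscr B'}\omega E_{2^j}\,dx
\le C(X_j+L^2).$$
We have proved that
$$X_k'\le C(1+\mu_L^4)(X_j+X_k+L^2)\quad\mbox{on }(t_j,t_{j+1}),
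\qquad j\le k\le n.$$

For $t\in[t_j,t_{j+1})$ we set $Y(t):=L^2+\sum_{k=j}^nX_k(t)$. Then
$Y'\le C(1+\mu_L^4)Y$ on each interval, and at the instants $t_j$ the function
$Y$ can only jump downwards. By \eqref{X0},
$$X_n(t)\le Y(t)\le CL^2\exp\Big(C\int_0^t\mu_L^4\,d\tau\Big).$$
Finally, let $B:=B(x_0,s)$ with $1\le s\le L$. We have
$1_B\le C\eta_{2^n}*1_B$, and $\omega\ge1/16$ on $B$. By \eqref{PHI},
$$\int_B|u|^2dx\le C\int_BE_{2^n}\,dx\le C(s^3+X_n),$$
which gives \eqref{INNI}.\fine

The second summation is over the lengths $L$, and it removes $\mu_L$ from
\eqref{INNI}.

\begin{lemma}\label{OUT}{\sl In the hypotheses of Theorem\,\ref{MT}, for every
$T>0$ there exists $M=M(\vo,T)$, independent of $\vep$, such that
$\|v(t)\|_\ul\le M$ for $t<\min\{T,T_\vep\}$.}\end{lemma}
\Pf We take $n$ as in Lemma\,\ref{INN}, and we consider only
$t<\min\{T,T_\vep\}$. Let $2^n\le L\le L'$, and assume
$\int_0^t\mu_L^4\,d\tau\le1$. For $1\le s\le L$, estimate \eqref{INNI} gives
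$$s^{-2}\int_{B(y,s)}|u(t)|^2dx\le CL^2.$$
For $L\le s\le L'$, we cover $B(y,s)$ by $c(s/L)^3$ balls of radius $L$. By
\eqref{INNI}, each of them carries an energy at most $CL^3$, so the same
quantity is bounded by $CL'$. Since $L^2+L'\le2LL'$, there is a constant
$C_*=C_*(\vo,T)$ such that
\begin{equation}\label{IMP}
\int_0^t\mu_L^4\,d\tau\le1\quad\Longrightarrow\quad
\mu_{L'}(t)^4\le C_*\Big(\frac L{L'}\Big)^2\quad\mbox{for all }L'\ge L.
\end{equation}

We put $L_i:=2^{n+i}$ and $\tau_*:=(2C_*)^{-1}$. We claim that, for all
$i\ge0$,
\begin{equation}\label{IND}
\int_0^t\mu_{L_i}^4\,d\tau\le1\quad\mbox{for }t\le(i+1)\tau_*.
\end{equation}
Assume the claim for the indices $l<i$. Let $t\le(i+1)\tau_*$ be an instant at
which the inequality in \eqref{IND} holds. On
$[l\tau_*,(l+1)\tau_*]\cap[0,t]$, for $0\le l\le i$, we can apply \eqref{IMP}
with $L=L_l$ and $L'=L_i$. This gives
$$\int_0^t\mu_{L_i}^4\,d\tau\le C_*\tau_*\sum_{l=0}^i4^{l-i}\le\frac23.$$
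The integral is continuous in $t$ and vanishes for $t=0$. Hence it cannot reach
the value $1$ for $t\le(i+1)\tau_*$, and \eqref{IND} is proved.

We now choose $i\ge T/\tau_*$. By \eqref{IMP} and \eqref{IND},
$\|u(t)\|_\ul\le L_i\mu_{L_i}(t)\le L_iC_*^{1/4}$. Since
$\|w\|_\infty\le cb$, the lemma follows.\fine

\section{\large Global existence: proof of Theorem\,\ref{MT}}
For $\vep\in(0,1]$, let $(v^\vep,\pi_{v^\vep})$ be the solution of
Lemma\,\ref{LOC}, with the pressure \eqref{PI}. By Lemma\,\ref{OUT} and the
blow-up criterion, $T_\vep=\infty$. Moreover, for every $T$, the bounds of
Lemma\,\ref{OUT} and Lemma\,\ref{DISS} hold uniformly in $\vep$.

By the equation, $v^\vep_t$ is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B))$ for
every ball $B$. We apply the Aubin-Lions and Ascoli theorems, the
$L^{10/3}$-bound and a diagonal argument. We find a sequence $\vep\to0$ and a
field $v$ such that, for all $T$ and $B$,
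\begin{align*}
&v^\vep\to v\ \mbox{ in }L^3((0,T)\times B),\qquad
\nabla v^\vep\rightharpoonup\nabla v\ \mbox{ in }L^2((0,T)\times B),\\
&v^\vep(t)\rightharpoonup v(t)\ \mbox{ in }L^2(B),\mbox{ uniformly for }
t\in[0,T].
\end{align*}
Thus $v$ satisfies item i) of Definition\,\ref{LES}, it is weakly continuous,
and $v(0)=\vo$. It also inherits the invariances of the fields $v^\vep$.

The tensors $F^\vep=J_\vep v^\vep\otimes v^\vep$ converge to $v\otimes v$ in
$L^{3/2}((0,T)\times B)$. Since $K^1$ has compact support, $K^1*F^\vep$
converges to $K^1*(v\otimes v)$ in the same space. The part of $H^1*F^\vep$
coming from $|x-y|>R$ is bounded by $cM^2/R$, uniformly in $\vep$. Hence
$H^1*F^\vep\to H^1*(v\otimes v)$ in $L^{3/2}(0,T;L^\infty(B))$. Therefore the
pressures converge in $L^{3/2}((0,T)\times B)$ to the function $\pi_v$ given by
\eqref{PI} with $F=v\otimes v$. This proves item iv), and \eqref{DISSI} holds
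for the limit.

We can now pass to the limit in the equations and in the local energy equality.
In the latter, the right-hand side converges and the left-hand side is lower
semicontinuous, so we obtain \eqref{LEI} for every $t$. For $\varphi$
independent of $t$ near $t=0$, inequality \eqref{LEI} gives
$$\limsup_{t\to0}\int|v(t)|^2\varphi\,dx\le\int|\vo|^2\varphi\,dx.$$
Together with the weak continuity, this proves item ii) and completes the
proof.\fine

\section{\large Regularity of the symmetric solutions: proof of
Corollary\,\ref{MC}}
Let $\Omega:=\R^3$ in the helical case, and $\Omega:=\{|x'|>\delta\}$ in the
axisymmetric case. In both cases the field \eqref{Z} satisfies
$\inf_\Omega|Z|>0$.

Assume that $v$ is not bounded in $(\delta,T)\times\Omega$. Then there are
points $(t_k,y_k)\in(\delta,T]\times\Omega$ such that the fields
$v^k(t,x):=v(t_k+t,y_k+x)$ satisfy $\|v^k\|_{L^\infty(Q_{1/k})}\ge k$ for large
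$k$. We translate the pressure in the same way and subtract
$\pi^2(t_k+t,y_k)$. By \eqref{DISSI}, item 2) of Lemma\,\ref{PR} applies in
$Q_{s_0}$, with $s_0^2=\delta/2$. A subsequence converges to a suitable weak
solution $\bar v$ for which the origin is not regular. We may also assume that
$v^k\rightharpoonup\bar v$ in $L^2((-s_0^2,0)\times B)$ for every ball $B$.

The field $v^k$ is invariant under the isometries generated by
$Z(y_k+\cdot)/|Z(y_k)|$. Along a subsequence, these generators converge to an
infinitesimal rigid motion $\bar Z$ with $|\bar Z(0)|=1$. The limit $\bar v$ is
invariant under the corresponding group. The orbit of the origin is a regular
curve. Hence, for small $s$, the ball $B(0,s_0/2)$ contains at least
$(Cs)^{-1}$ disjoint images of $B(0,s)$ under this group. It follows that
$$\frac1s\int_{Q_s}|\nabla\bar v|^2dxdt
\le C\int_{-s^2}^0\int_{B(0,s_0/2)}|\nabla\bar v|^2dxdt\longrightarrow0
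\quad\mbox{as }s\to0.$$
This contradicts item 1) of Lemma\,\ref{PR}, and the first statement is proved.

Now let $\vo$ be bounded, and let $v$ be the bounded mild solution. For $t>0$,
the field $v(t)$ belongs to $C_b^\infty$ \cite[sec.\,4]{KNSS} and has the
invariances of $\vo$. The absence of swirl is preserved too, since it amounts
to invariance under the reflections in the planes containing the axis. After a
shift of the initial instant, $v$ is the solution of Lemma\,\ref{LOC} with
$\vep=0$. Assume $T_0<\infty$. By Lemma\,\ref{OUT}, $\|v(t)\|_\ul\le M$ for
$t<T_0$, and \eqref{DISSI} holds with $T=T_0$.

In the helical case, the above argument applies with $T=T_0$. It shows that $v$
is bounded up to $T_0$, which contradicts Lemma\,\ref{LOC}.

In the case without swirl, we use cylindrical coordinates with
$\varrho=|x'|$. The vorticity has only the angular component $\zeta$. The
functions $\zeta$ and $\xi:=\zeta/\varrho$ are bounded in $[0,T']\times\R^3$
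for every $T'<T_0$, and they satisfy
\begin{equation}\label{VOR}
\xi_t+v\cdot\nabla\xi=\Delta\xi+\frac2\varrho\,\partial_\varrho\xi,\qquad
\zeta_t+v\cdot\nabla\zeta=\Delta\zeta
+\Big(\frac{v_\varrho}\varrho-\frac1{\varrho^2}\Big)\zeta.
\end{equation}
The right-hand side of the first equation is the Laplacian of a smooth
axisymmetric function on $\R^5$ (see \cite[sec.\,5]{KNSS}). The maximum
principle gives $|\xi|\le\|\xi(0)\|_\infty$, that is, $|\zeta|\le C\varrho$ for
$t<T_0$. The interior estimate for $-\Delta v=\nabla\times(\nabla\times v)$
reads
\begin{equation}\label{INT}
|v(t,x)|\le c\|v(t)\|_{L^2(B(x,1))}+c\|\zeta(t)\|_{L^\infty(B(x,1))}.
\end{equation}
It yields $|v|\le C(1+\varrho)$. Hence, in the region $\varrho>1$, the
coefficient of $\zeta$ in the second equation of \eqref{VOR} is bounded,
uniformly for $t<T_0$. Moreover, $|\zeta|\le C$ for $\varrho\le1$ and for
$t=0$. The maximum principle in this region gives
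$\|\zeta(t)\|_\infty\le Ce^{Ct}$. By \eqref{INT}, $v$ is bounded up to $T_0$,
which again contradicts Lemma\,\ref{LOC}. Therefore $T_0=\infty$.\fine

\end{document}
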